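\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{optproblem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\hA}{\hat A}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Kazhdan--Lusztig Basis inside the Group Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

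\begin{abstract}
We characterize the Kazhdan--Lusztig basis at $v=1$ by conditions stated entirely in the group ring, for every finite irreducible Coxeter group other than $E_6,E_7,E_8,F_4,H_3,H_4$. For these groups this answers an old question recorded by Goertzen and Williamson, and it exhibits the basis as the unique solution of an optimization problem. An answer in arbitrary rank was previously known only in type $A$, by work of Pylyavskyy. We use four conditions: a multiplication rule for $1+s$, a parity rule, a condition on sums of reflections, and a condition on the longest element. Neither positivity nor integrality is assumed. For classical Weyl groups the last condition is redundant outside types $B_{k(k+1)}$ and $D_{k^2}$. The proof rests on a generation theorem for a maximal order in the Hecke algebra.
\end{abstract}

\maketitle

\section{Introduction}

The values $h_{y,x}(1)$ of the Kazhdan--Lusztig polynomials of a Weyl group $W$ count the composition factors of Verma modules. They are the coefficients of a basis $\{\dot b_x\}$ of the group ring. The definition of this basis \cite{KL79}, however, takes place in the Hecke algebra, and both of its ingredients, the bar involution and the degree bound, lose their meaning at $v=1$. Goertzen and Williamson \cite[Question 2.7]{GW} record the long-standing question of whether these numbers can be found without leaving the group ring. They propose optimization problems for this purpose and test them by computer in small rank.

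For symmetric groups the question was recently answered by Pylyavskyy \cite{Py}. He considers suitably normalized triangular bases in which left and right multiplication by each $1+s$ is non-negative, and shows that $\{\dot b_x\}$ is the only one whose multiplication graphs are bipartite. Bipartiteness is one of Stembridge's axioms for admissible $W$-graphs \cite{St}, and Nguyen \cite{Ng} had shown that those axioms characterize the individual cells in type $A$. Type $A$ has the special feature that a permutation is determined by its left and right cells, which are in turn detected by descents and star operations \cite{Vo}. In other types a left cell and a right cell can meet in many elements, and cell representations are reducible. Pylyavskyy's criterion, read literally, already fails in type $B_2$ (Example \ref{ex:B2}).

The purpose of this paper is to answer the question for all the remaining infinite families of finite Coxeter groups.

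\subsection{Main results}

Let $(W,S)$ be a finite Coxeter system. We call a basis of $\R W$ \emph{unitriangular} if it has the form
\[
A_x=x+\sum_{y<x}a_{y,x}\,y\qquad(x\in W),
\]
where $<$ is the Bruhat order. Given $K\subseteq S$, draw an arrow $x\to y$ if $y\neq x$ and $A_y$ occurs in $(1+s)A_x$ for some $s\in K$. The strongly connected components of this graph are the \emph{left $K$-cells} of the basis. Each carries a representation of the parabolic subgroup $W_K$, obtained by keeping only the rows and columns indexed by the cell. Let $z_K$ be the sum of all reflections in $W_K$. We consider four conditions.

\begin{enumerate}
\item[(M)] \emph{Multiplication.} There are real numbers $m_s(y,x)$ such that
\[
(1+s)A_x=\begin{cases}2A_x,& sx<x,\\ A_{sx}+\sum_{y<x,\ sy<y}m_s(y,x)A_y,& sx>x.\end{cases}
\]
\item[(P)] \emph{Parity.} We have $m_s(y,x)=0$ whenever $\ell(y)\equiv\ell(x)\pmod 2$.
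\item[(C)] \emph{Central characters.} For every $K\subseteq S$, the element $z_K$ acts on each left $K$-cell by a scalar, and this scalar increases strictly along every arrow between two different left $K$-cells.
\item[(L)] \emph{Longest element.} The longest element $w_0$ acts on each left $S$-cell by a signed permutation matrix.
\end{enumerate}
Conditions (M), (P) and (C) are always understood to include their mirror images for right multiplication, with coefficients $m'_s(y,x)$. Condition (M) is a two-sided form of the rule in \cite[Problem 3.5]{GW}, without the requirement that the coefficients be non-negative or independent of $s$.

\subsubsection*{Characterization}
Call a classical Weyl group \emph{cuspidal} if it has type $B_{k(k+1)}$ with $k\ge1$ or type $D_{k^2}$ with $k\ge2$. These are the classical groups with a cuspidal family in the sense of Lusztig \cite[\S8.1]{Lu84}.

\begin{thm*}
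Let $W$ be of type $A_n$, $B_n$, $D_n$ or $I_2(m)$. The Kazhdan--Lusztig basis at $v=1$ is the only unitriangular basis of $\R W$ satisfying \textup{(M)}, \textup{(P)}, \textup{(C)} and \textup{(L)}. If $W$ is classical and not cuspidal, it is the only one satisfying \textup{(M)}, \textup{(P)} and \textup{(C)}.
\end{thm*}

This is Theorem \ref{thm:main}. The Hecke algebra is used in the proof, but it does not appear in the conditions. The unknowns are arbitrary real numbers, and their positivity and integrality come out as consequences. In type $A$ our hypotheses differ from those of \cite{Py}: we do not assume positivity, but we do assume (C).

\subsubsection*{Optimization}
Moving the parity rule into the objective function gives an optimization problem whose unique solution is the Kazhdan--Lusztig basis in every rank (Corollary \ref{cor:opt}).

\subsubsection*{Generation by parabolic subalgebras}
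Let $\cM$ be the ring of elements of the Hecke algebra over $\R(\!(v)\!)$ whose matrix in the Kazhdan--Lusztig basis has no pole at $v=0$. The following statement, part of Proposition \ref{prop:gen}, takes the place of the star operations and explains why the cuspidal groups appear.

\begin{thm*}
Let $W$ be a classical Weyl group of rank at least $3$. Then $\cM$ is generated by the corresponding rings of the proper irreducible standard parabolic subgroups if and only if $W$ is not cuspidal.
\end{thm*}

A related phenomenon occurs in work of McGovern \cite{McG1,McG2}, where the wall-crossing operators on domino tableaux have to be supplemented by new operators in infinitely many ranks.

The proof of the characterization has three steps. Parity allows us to lift any candidate basis to the Hecke algebra (Section \ref{sec:lift}). Condition (C) forces the lift to span the same $\R[\![v]\!]$-lattice as the Kazhdan--Lusztig basis, so the base-change matrix is constant (Section \ref{sec:lattice}). This unipotent matrix then commutes with so many operators that it must be the identity (Section \ref{sec:unique}).

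\subsection{Future directions}

\subsubsection{The six remaining groups.} We do not settle types $E_6,E_7,E_8,F_4,H_3,H_4$. The main missing input is an analogue of Proposition \ref{prop:gen}, and (L) may need to be strengthened. The computations of Geck and Halls \cite{GH} separate the left cells inside a two-sided cell, but our argument also has to separate the two-sided cells.

\subsubsection{Fewer conditions.} We do not know whether (C) can be replaced by positivity in types $B$ and $D$, or whether (L) is needed in every cuspidal rank. We also leave open the original minimization problem \cite[Problem 3.1]{GW}, which has no parity constraint.

\section{Preliminaries}

\subsection{Classical Weyl groups}
By a \emph{classical} group we mean a Coxeter group of type $A_n$ $(n\ge1)$, $B_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$. According to the type, $W_n$ denotes the group of permutations, signed permutations or even signed permutations of $n$ letters, and $W_{n-1}\subset W_n$ is the stabilizer of $n$. The simple reflections are $s_i=(i,i+1)$ for $1\le i<n$, together with $s_0$ in types $B$ and $D$. For $i\geq 1$ we have $ws_i<w$ if and only if $w(i)>w(i+1)$. We have $ws_0<w$ if and only if $w(1)<0$ in type $B$, or $w(1)+w(2)<0$ in type $D$; see \cite[Chapter 8]{BB}. A proper connected subset of the Coxeter diagram generates either a group of type $A$ or some $W_j$ with $j<n$.

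\subsection{Hecke algebra and Kazhdan--Lusztig basis}
Put $\cO=\R[\![v]\!]$, $\F=\R(\!(v)\!)$ and $u=v+v^{-1}$. Note that $\R[u]\cap\cO=\R$. Let $\cH$ be the Hecke algebra of $W$ over $\F$, with standard basis $\delta_x$ and relations $\delta_s^2=(v^{-1}-v)\delta_s+1$. Its Kazhdan--Lusztig basis is $b_x=\delta_x+\sum_{y<x}h_{y,x}\delta_y$, where $h_{y,x}\in v\mathbb Z[v]$. In particular $b_s=\delta_s+v$, and $e_s=b_s/u$ is an idempotent. By \cite{KL79},
\begin{equation}\label{eq:KL}
b_sb_x=\begin{cases}u\,b_x,& sx<x,\\ b_{sx}+\sum_{y<x,\ sy<y}\mu(y,x)b_y,& sx>x,\end{cases}
\end{equation}
and similarly on the right. The integers $\mu(y,x)$ vanish if $\ell(y)\equiv\ell(x)\pmod2$. Thus $H=\bigoplus_x\R[u]b_x$ is the $\R[u]$-algebra generated by the $b_s$, and $H/(u-2)H=\R W$. The image of $b_x$ in $\R W$ is $\dot b_x$.

The algebra $\cH$ is split semisimple. Its simple modules $E$ correspond to those of $W$, in such a way that an $H$-module which is free of finite rank over $\R[u]$ has the same multiplicities over $\F$ as at $u=2$; see \cite[\S\S8.1, 9.3]{GP}. Let $\omega(E)$ be the scalar by which $z_S$ acts on the $W$-module corresponding to $E$. Then
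\begin{equation}\label{eq:twist}
\delta_{w_0}^2\ \text{ acts on $E$ by }\ v^{-2\omega(E)}
\end{equation}
by \cite[Theorem 9.2.2]{GP}. Let $\pi_c\in\cH$ be the central idempotent belonging to the simple modules with $\omega(E)=c$, and put $\pi_{\ge c}=\sum_{c'\ge c}\pi_{c'}$. The objects attached to $W_K$ are written $\cH_K$, $\pi_c^K$ and so on.

\subsection{Cells}
We use the following known facts about the Kazhdan--Lusztig preorders and Lusztig's function $\ba$.

\begin{thm}\label{thm:known}
Let $W$ be a finite Coxeter group.
\begin{enumerate}
\item \textup{\cite[Chapters 11, 14, 15]{Lu03}} If $y\le_{LR}x$ and $y\not\sim_{LR}x$, then $\ba(y)>\ba(x)$ and $\ba(w_0y)<\ba(w_0x)$.
\item \textup{\cite[\S4]{Ge06}} Let $W$ be a Weyl group, let $x,y\in W_K$, and let $w,w'$ be minimal in their cosets $W_Kw,W_Kw'$. Suppose that $b_{yw'}$ occurs in $b_sb_{xw}$ for some $s\in K$. Then $y\le_{LR}x$ in $W_K$. If moreover $y\sim_{LR}x$ in $W_K$, then $w=w'$ and $y\sim_Lx$ in $W_K$.
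\item \textup{\cite{Ma}, \cite[Theorem 2.3]{Lu15}} There is an involution $x\mapsto x^\dagger$ preserving each left cell such that
\[
\delta_{w_0}b_x\equiv\pm v^{\ba(w_0x)-\ba(x)}b_{x^\dagger}
\]
modulo basis elements from strictly lower two-sided cells.
\end{enumerate}
\end{thm}

For dihedral groups, statement (2) is immediate from \eqref{eq:KL}.

\subsection{A maximal order}
Define
\[
\cL=\bigoplus_x\cO b_x=\bigoplus_x\cO\delta_x,\qquad \cM=\{h\in\cH\mid h\cL\subseteq\cL\}.
\]
A matrix representation of $\cH$ over $\F$ is \emph{symmetric} if every $\delta_s$ acts by a symmetric matrix. The regular representation in the standard basis is an example. The idea of the next lemma comes from Geck's theory of leading matrix coefficients \cite{Ge02}.

\begin{lem}\label{lem:order}
Every simple module $E$ has a symmetric matrix form. Any choice of such forms identifies $\cM$ with $\prod_E\Mat_{\dim E}(\cO)$. Moreover $\cM_K=\cM\cap\cH_K$, and $\cL$ is an $\cM$-bimodule isomorphic to $\cM$.
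\end{lem}

\begin{proof}
A sum of squares in $\F$ is a square, and it lies in $\cO$ only if every term does. Hence Gram--Schmidt gives each submodule of the regular representation an orthonormal basis, and so a symmetric form.

Let $*$ be the anti-automorphism $\delta_x\mapsto\delta_{x^{-1}}$. In a symmetric representation, $\tr(h^*h)$ is the sum of the squares of the entries of $h$. So $h$ has entries in $\cO$ in a given faithful symmetric representation if and only if $\tr(h^*h,E)\in\cO$ for all simple $E$. This proves the statements about $\cM$ and $\cM_K$. Both $\cM$ and $\cL$ are stable under $*$, so $\cL$ is a bimodule. Finally, a lattice in $\Mat_d(\F)$ which is stable under $\Mat_d(\cO)$ on both sides has the form $v^k\Mat_d(\cO)$.
\end{proof}

For $K=\{s\}$ we have $\cM_K=\cO[e_s]$. For classical $W$ put
\[
\sigma=\sum_cv^c\pi_c\delta_{w_0}.
\]
We have $\sigma^*=\sigma$, and $\sigma^2=1$ by \eqref{eq:twist}. Hence $\sigma\in\cM$.

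\begin{prop}\label{prop:gen}
Let $W$ be classical of rank at least $2$. Let $\Lambda\subseteq\cM$ be the $\cO$-subalgebra generated by the $\cM_K$ with $K\subsetneq S$ connected.
\begin{enumerate}
\item Every $\pi_c$ lies in $\Lambda$.
\item The image of $\Lambda$ in each factor $\Mat_d(\cO)$ of $\cM$ contains $v\Mat_d(\cO)$.
\end{enumerate}
If the rank is at least $3$, then in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item We have $\Lambda=\cM$ if and only if $W$ is not cuspidal.
\item A nilpotent endomorphism of the $\Lambda$-bimodule $\cM/v\cM$ which commutes with left multiplication by $\sigma$ is zero.
\end{enumerate}
\end{prop}

The proof is a computation with tableaux, independent of the other sections. It is given in Appendix \ref{app}.

\section{Recovering the Parameter from Parity}\label{sec:lift}

In this section $W$ is any finite Coxeter group, and $\{A_x\}$ is a unitriangular basis satisfying (M) and (P). The matrix of left multiplication by $1+s$ in this basis is $2P_s+X_s$, where $P_s$ is the diagonal projection onto the indices $x$ with $sx<x$, and $X_s=P_sX_s(1-P_s)$. This is the decomposition underlying Gyoja's $W$-graph algebra \cite{Gy}. Similarly, right multiplication by $1+t$ has matrix $2Q_t+Y_t$. Put
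\[
L_s(u)=uP_s+X_s,\qquad R_t(u)=uQ_t+Y_t.
\]

\begin{lem}\label{lem:lift}
There is an $\R[u]$-basis
\[
\hA_x=b_x+\sum_{y<x}d_{y,x}b_y\qquad(d_{y,x}\in\R[u])
\]
of $H$ which specializes to $\{A_x\}$ at $u=2$, and in which left multiplication by $b_s$ and right multiplication by $b_t$ have matrices $L_s(u)$ and $R_t(u)$.
\end{lem}

\begin{proof}
Let these matrices act on $\R[u]^W$, with basis vectors $[x]$. Let $\Sigma[x]=(-1)^{\ell(x)}[x]$. By (P) we have $\Sigma L_s(u)\Sigma=-L_s(-u)$, and likewise for $R_t$. The commutator $[L_s(u),R_t(u)]$ has degree at most one in $u$, because $P_s$ and $Q_t$ are diagonal. It vanishes at $u=2$, hence at $u=-2$, and hence identically.

Clearly $L_s^2=uL_s$. Let $s\ne t$ and let $m$ be the order of $st$. Given the quadratic relations, the braid relation takes the form $\beta(b_s,b_t)=0$, where $\beta$ is an \emph{integer} combination of alternating words of length at most $m$. Indeed, in the Hecke algebra of the infinite dihedral group, the difference of the two standard basis elements of length $m$ equals the difference of the two Kazhdan--Lusztig elements of length $m$, and the latter are such combinations by \eqref{eq:KL}.

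Apply to $[1]$ an alternating word in $L_s,L_t$ of length $j<m$ whose leftmost letter is $L_t$. By (M), the result is a combination of vectors $[y]$ with $y\in\langle s,t\rangle$, $\ell(y)\le j$ and $ty<y$. Each such $y$ has $sy>y$, so the next letter $L_s$ acts by $X_s$. It follows that $\beta(L_s,L_t)[1]$ does not depend on $u$. It vanishes at $u=2$, so it is zero. By (M), the vector $[1]$ generates $\R[u]^W$ under the right-hand operators, and these commute with $\beta(L_s,L_t)$. Hence $\beta(L_s,L_t)=0$.

The same argument applies on the right, so $\R[u]^W$ is an $H$-bimodule. Since $L_s[1]=[s]=R_s[1]$, the map $h\mapsto h[1]$ is a homomorphism of bimodules. If $x=t_1\cdots t_r$ is reduced, then $b_{t_1}\cdots b_{t_r}$ equals $b_x$ plus lower terms, and its image equals $[x]$ plus lower terms. So the map is a unitriangular isomorphism. Take $\hA_x$ to be the preimage of $[x]$.
\end{proof}

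We set $d_{x,x}=1$ and $d_{y,x}=0$ for $y\not\le x$. For the Kazhdan--Lusztig basis, the description of cells in the next lemma goes back to Barbasch and Vogan \cite{BV}.

\begin{lem}\label{lem:local}
Let $K\subseteq S$, let $w$ be minimal in $W_Kw$, and let $x,y\in W_K$. Then $d_{yw,xw}=d_{y,x}$. The left $K$-cells of $W$ are the sets $\Gamma w$, with $w$ as above and $\Gamma$ a left $K$-cell contained in $W_K$. The matrices of $\cH_K$ on $\Gamma w$ and on $\Gamma$ are the same. The mirror statements hold for cosets $wW_K$.
\end{lem}

\begin{proof}
Let $p_w\colon\cH\to\cH_K$ take the coefficient of $\delta_w$ in the decomposition $\cH=\bigoplus_w\cH_K\delta_w$. Passing to minimal coset representatives preserves the Bruhat order. So $p_w(\hA_z)=0$ unless the representative of $z$ is $\ge w$.

We claim that $p_w(\hA_{xw})=\hA_x$. This is clear for $w=1$. Otherwise write $w=w't$ with $t\in S$ and $w'<w$; then $w'$ is also minimal in its coset. By (M), the difference $\hA_{xw'}b_t-\hA_{xw}$ is a combination of elements $\hA_z$ with $z<xw'$, so it is killed by $p_w$. Moreover $\delta_zb_t=\delta_{zt}+v^{\pm1}\delta_z$, and $zt\in W_Kw$ exactly when $z\in W_Kw'$. Therefore
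\[
p_w(\hA_{xw})=p_w(\hA_{xw'}b_t)=p_{w'}(\hA_{xw'}),
\]
and the claim follows by induction. In the same way $p_w(b_{xw})=b_x$.

Applying $p_w$ to $\hA_{xw}=\sum_zd_{z,xw}b_z$ gives $d_{yw,xw}=d_{y,x}$. Applying it to $b_s\hA_{xw}$ for $s\in K$ gives $m_s(yw,xw)=m_s(y,x)$. An arrow for $s\in K$ either stays in its coset or passes to a lower one, so every cycle stays in a single coset. This proves the statements about cells.
\end{proof}

\begin{prop}\label{prop:exist}
If $W$ is a Weyl group or a dihedral group, then $\{\dot b_x\}$ satisfies \textup{(M)}, \textup{(P)}, \textup{(C)} and \textup{(L)}.
\end{prop}

\begin{proof}
Conditions (M) and (P) follow from \eqref{eq:KL}, and the lift of $\dot b_x$ is $b_x$. Let $w_K$ be the longest element of $W_K$. By Lemma \ref{lem:local}, Theorem \ref{thm:known}(3) for $W_K$, and \eqref{eq:twist}, the element $z_K$ acts on the left $K$-cell of $xw$ by $\ba(x)-\ba(w_Kx)$. By Theorem \ref{thm:known}(1) and (2), this number increases strictly along arrows between different cells. Inversion gives the right-hand version. Condition (L) is Theorem \ref{thm:known}(3) at $v=1$.
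\end{proof}

Now suppose that $\{A_x\}$ also satisfies (C). Then $\{A_x\}_{x\in W_K}$ is a basis of $\R W_K$ satisfying (M), (P) and (C), and its lift is $\{\hA_x\}_{x\in W_K}$. Let $c_K(x)$ be the scalar by which $z_K$ acts on the left $K$-cell of $x$, and put
\[
\cL'=\bigoplus_x\cO\hA_x.
\]

\begin{lem}\label{lem:level}
The $\hA_x$ with $c_K(x)\ge c$ form a basis of $\pi^K_{\ge c}\cH$. The elements $\pi_c^K\hA_x$ with $c_K(x)=c$ form a basis of $\pi_c^K\cH$, in which $\cH_K$ acts as the direct sum of the corresponding cell representations. If $\pi_c^K\cL'\subseteq\cL'$, then these elements form an $\cO$-basis of $\pi_c^K\cL'$.
\end{lem}

\begin{proof}
By (C), the $\hA_x$ with $c_K(x)\ge c$ span an $\cH_K$-submodule. Its constituents have $\omega\ge c$, and those of the quotient have $\omega<c$. This gives the first statement. The second follows, since no arrow joins two different cells with the same scalar. For the third, observe that the hypothesis gives $\pi_c^K\cL'=\pi_c^K(\cL'\cap\pi^K_{\ge c}\cH)$.
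\end{proof}

Take $K=S$. The leading terms of the elements of $\pi_{\ge c}\cH$, for a linear refinement of the Bruhat order, are the $x$ with $c_S(x)\ge c$. Hence the set
\[
W(c)=\{x\in W\mid c_S(x)=c\}
\]
does not depend on the basis, nor on whether we use left or right cells.

\section{A Comparison of Lattices}\label{sec:lattice}

The next result is our substitute for the degree bound.

\begin{prop}\label{prop:lattice}
Let $W$ be classical, and let $\{A_x\}$ be a unitriangular basis satisfying \textup{(M)}, \textup{(P)} and \textup{(C)}. Then $\cL'=\cL$. In particular, every $d_{y,x}$ is a real number.
\end{prop}

\begin{proof}
The last statement follows from the first because $\R[u]\cap\cO=\R$. We use induction on the rank. In rank one, (M) gives $A_s=1+s$ and there is nothing to prove.

\emph{Step 1: $\cL'$ is a $\Lambda$-bimodule.} We show by induction on $|K|$ that $\cM_K\cL'\subseteq\cL'$ for connected $K\subsetneq S$. The right-hand statement is proved in the same way. For $K=\{s\}$, the element $e_s$ has matrix $P_s+u^{-1}X_s$, whose entries lie in $\cO$.

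Let $|K|\ge2$. By induction and Proposition \ref{prop:gen}(1) for $W_K$, each $\pi_c^K$ preserves $\cL'$. So $\cL'=\bigoplus_c\pi_c^K\cL'$. By Lemmas \ref{lem:level} and \ref{lem:local}, the $\cH_K$-module $\cH$ with its lattice $\cL'$ is a direct sum of cell representations of $\{\hA_x\}_{x\in W_K}$, each with the lattice spanned by its basis. Such a lattice has the form $(\cL'_K\cap I)/(\cL'_K\cap I')$ for left ideals $I'\subset I$ of $\cH_K$. By induction on the rank we have $\cL'_K=\cL_K$. So these lattices are stable under $\cM_K$, and hence so is $\cL'$.

\emph{Step 2: $\cL'$ splits over the simple modules.} By Step 1 and Proposition \ref{prop:gen}(1), we have $\cL'=\bigoplus_c\pi_c\cL'$. Fix $c$, and let $U$ be the real span of the $\pi_c\hA_x$ with $x\in W(c)$. By Lemma \ref{lem:level},
\[
\cO U=\pi_c\cL',\qquad N:=\R[u]U=\pi_c(H\cap\pi_{\ge c}\cH).
\]
In particular $N$ does not depend on the basis. In this step we restrict all matrices to the rows and columns in $W(c)$.

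The $A_x$ with $xt<x$ span the left ideal $\R W(1+t)$. So right descent sets can only grow along left arrows. By (C), every left arrow inside $W(c)$ lies on a cycle, and therefore preserves right descent sets. Thus $[X_s,Q_t]=0$. Comparing coefficients in $[L_s(u),R_t(u)]=0$ now gives $[P_s,Y_t]=[X_s,Y_t]=0$. Hence both $P_s$ and $X_s$ commute with every $R_t(2)$.

The matrices $L_s(2)$ and $R_t(2)$ identify $U$ with the sum of those blocks $\Mat_d(\R)$ of the bimodule $\R W$ on which $z_S$ acts by $c$. Let $U_E$ be the summand belonging to $E$, where $d=\dim E$. Since $P_s$ and $X_s$ commute with the right action, they preserve $U_E=\Mat_d(\R)$ and act on it by left multiplication with $d\times d$ matrices. So there is an $H$-module $Z=\R[u]^d$ and an isomorphism of left $H$-modules
\begin{equation}\label{eq:split}
\R[u]U_E\cong Z^{\oplus d}\quad\text{which takes $U_E$ to }(\R^d)^{\oplus d}.
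\end{equation}
Specializing to $u=2$ shows that $\F\otimes Z\cong E$. Consequently $N_E:=\R[u]U_E$ is the intersection of $N$ with the block of $\cH$ belonging to $E$, so it does not depend on the basis. Letting $c$ vary, we obtain $\cL'=\bigoplus_E\cO U_E$.

By Proposition \ref{prop:exist}, all of this applies to the Kazhdan--Lusztig basis. Let $U_E^0$ and $Z^0$ denote the resulting objects.

\emph{Step 3: the summands agree.} The $\R[u]$-module $\Hom_H(Z,Z^0)$ is free of rank one. Let $\phi$ be a generator. By \eqref{eq:split} there is an isomorphism $Z^{\oplus d}\cong N_E\cong(Z^0)^{\oplus d}$. Its matrix is a Kronecker product $\psi\otimes\phi$ with $\psi\in\Mat_d(\R[u])$. Hence $\det\phi$ is a non-zero real number.

Consider the lattices $\Omega=\phi(\cO^d)$ and $\Omega^0=\cO^d$ in $\F\otimes Z^0\cong E$. The first is stable under $\Lambda$ and the second under $\cM$. All $\cM$-stable lattices in $E$ are proportional, so $\cM\Omega=v^k\Omega^0$ for some $k$. Proposition \ref{prop:gen}(2) gives
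\[
v^{k+1}\Omega^0\subseteq\Omega\subseteq v^k\Omega^0.
\]
Thus $\Omega\subseteq\Omega^0$ if $k\ge0$, and $\Omega\supseteq\Omega^0$ if $k<0$. Since $\det\phi$ is a unit of $\cO$, we get $\Omega=\Omega^0$ in both cases.

So $\cL'$ is stable under $\cM$ on the left, and by symmetry also on the right. Therefore $\cO U_E=v^j\cO U_E^0$ for some $j$. Real bases of $U_E$ and of $U_E^0$ are both $\R[u]$-bases of $N_E$, so their base-change matrix has constant determinant. Hence $j=0$.
\end{proof}

\section{Uniqueness of the Kazhdan--Lusztig Basis at $v=1$}\label{sec:unique}

Until Lemma \ref{lem:next}, we keep the hypotheses of Proposition \ref{prop:lattice}. Let $\Delta$ be the linear automorphism of $\cL/v\cL$ which sends the class of $b_x$ to that of $\hA_x$. Its matrix is the real unitriangular matrix $(d_{y,x})$, and we wish to show that $\Delta=1$.

\begin{lem}\label{lem:commute}
Let $K\subseteq S$ be connected, and suppose that $A_x=\dot b_x$ for all $x\in W_K$. Then $\Delta$ commutes with the left and right actions of $\cM_K$.
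\end{lem}

\begin{proof}
We treat the left action, by induction on $|K|$. For $K=\{s\}$, the element $e_s$ acts on $\cL/v\cL$ by the matrix $P_s$ in both bases. Let $|K|\ge2$. By induction and Proposition \ref{prop:gen}(1), the map $\Delta$ commutes with every $\pi_c^K$. By Lemma \ref{lem:local}, the two bases have the same left $K$-cells, with the same matrices. So by Lemma \ref{lem:level} the assignment
\[
\pi_c^Kb_x\longmapsto\pi_c^K\hA_x\qquad(c_K(x)=c)
\]
defines an $\cM_K$-linear automorphism of $\pi_c^K\cL$. Since $\Delta$ commutes with $\pi_c^K$, the reduction of this automorphism modulo $v$ is the restriction of $\Delta$.
\end{proof}

The hypothesis of the lemma always holds when $|K|=1$. Hence
\begin{equation}\label{eq:desc}
d_{y,x}\ne0\quad\Longrightarrow\quad x\text{ and }y\text{ have the same left and the same right descents.}
\end{equation}
Descents do not separate the elements of $W$. However, Lemma \ref{lem:local} lets us move a pair of elements to another coset, and one extra generator is then enough to separate them.

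\begin{lem}\label{lem:next}
Let $W=W_n$ be of type $B$ or $D$. Then $A_x=\dot b_x$ for all $x\in W_{n-1}$.
\end{lem}

\begin{proof}
Suppose not. Choose $j\le n-1$ minimal such that $d_{y,x}\ne0$ for some $x\ne y$ in $W_j$. If $x(j)=y(j)$, then $x$ and $y$ lie in the same coset $wW_{j-1}$, and Lemma \ref{lem:local} contradicts the minimality of $j$. So $\{x(j),y(j)\}=\{p,p'\}$ with $p<p'$.

Define $w\in W_{j+1}$ as follows. Put $w(j+1)=p'$ if $p'>0$, and $w(j+1)=p$ if $p'<0$. Let $w(1),\dots,w(j)$ be the elements of $\{1,\dots,j+1\}\setminus\{|w(j+1)|\}$ in increasing order. In type $D$ with $w(j+1)<0$, also change the sign of $w(1)$. Then $w$ has no right descent in $W_j$, so it is minimal in $wW_j$.

If $p'>0$, then $w(p')=p'+1$ and $w(p)<p'$. If $p'<0$, then $p\le-2$, so $w(p)=p-1$, while $|w(p')|=|p'|<|p|$. In both cases
\[
w(p)<w(j+1)<w(p').
\]
So $s_j$ is a right descent of exactly one of $wx$ and $wy$. But $d_{wy,wx}=d_{y,x}\neq0$ by Lemma \ref{lem:local}, which contradicts \eqref{eq:desc}.
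\end{proof}

\begin{example}\label{ex:B2}
In type $B_2$ write $s=s_0$ and $t=s_1$. For $|\alpha|<1$, put $A_{sts}=\dot b_{sts}+\alpha\dot b_s$ and $A_x=\dot b_x$ for $x\neq sts$. The only left products that change are
\[
(1+s)A_{ts}=A_{sts}+(1-\alpha)A_s,\qquad(1+t)A_{sts}=A_{w_0}+(1+\alpha)A_{ts},
\]
and the situation on the right is symmetric. Every such basis satisfies (M), (P) and (C), with non-negative coefficients. So (L) cannot be omitted here. For $\alpha\ne0$ the basis does not extend to $B_3$: the elements $s_2s=[-1,3,2]$ and $s_2sts=[-3,-1,2]$ have different right descents.
\end{example}

\begin{thm}\label{thm:main}
Let $W$ be classical or dihedral. Then $\{\dot b_x\}$ is the only unitriangular basis of $\R W$ satisfying \textup{(M)}, \textup{(P)}, \textup{(C)} and \textup{(L)}. If $W$ is classical and not cuspidal, then \textup{(L)} may be omitted.
\end{thm}

\begin{proof}
By Proposition \ref{prop:exist}, only uniqueness remains. We use the following consequence of the uniqueness in the Bruhat decomposition of $GL_N(\R)$:
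\begin{equation}\label{eq:bruhat}
\text{if $G$ is unitriangular, and $\Pi$ and $G^{-1}\Pi G$ are signed permutation matrices, then $G\Pi=\Pi G$.}
\end{equation}
The theorem is trivial in rank one.

\emph{Dihedral groups.} Let $W$ be of type $I_2(m)$ and put $X=W\setminus\{1,w_0\}$. By (M), the element $A_x$ is a combination of those $\dot b_y$ with $y\le x$ which have all the left and right descents of $x$. Hence $A_{w_0}=\dot b_{w_0}$, and for $x\in X$ only elements $y\in X$ with the same descents as $x$ can occur. In type $A_2$ this already forces $y=x$.

In general, let $G$ be the base-change matrix on $X$. The element $z_S$ acts by zero on the subquotient spanned by $X$. So (C) and (L) show that $w_0$ acts on this subquotient by a signed permutation matrix in the basis $\{A_x\}$. On the other hand $\dot b_x=\sum_{y\le x}y$, and so
\[
w_0\dot b_x=\dot b_{w_0}-\dot b_{x^\dagger}\qquad(x\in X),
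\]
where $x^\dagger$ is the element of length $m-\ell(x)$ other than $w_0x$. By \eqref{eq:bruhat}, we have $G_{y^\dagger,x^\dagger}=G_{y,x}$. Since $\dagger$ reverses the order of lengths and $G$ is unitriangular, $G=1$.

\emph{Classical groups of rank at least $3$.} We use induction on the rank. Let $K\subsetneq S$ be connected. Then $A_x=\dot b_x$ for all $x\in W_K$: this holds by induction if $K$ has type $A$, and by Lemma \ref{lem:next} otherwise. By Lemma \ref{lem:commute}, the map $\Delta-1$ is a nilpotent endomorphism of the $\Lambda$-bimodule $\cL/v\cL\cong\cM/v\cM$.

If $W$ is not cuspidal, then $\Lambda=\cM$ by Proposition \ref{prop:gen}(3). So $\Delta-1$ acts by a scalar on each block of $\cM/v\cM$, and it is therefore zero.

Let $W$ be cuspidal and assume (L). By Proposition \ref{prop:gen}(1), the map $\Delta$ preserves $\pi_c(\cL/v\cL)$. In the basis $\{\pi_cb_x\}_{x\in W(c)}$ it has matrix $G=(d_{y,x})_{x,y\in W(c)}$. By Theorem \ref{thm:known}(3), the element $\sigma$ acts in this basis by a signed permutation matrix $\Pi$, which is also the matrix of $w_0$ on the corresponding subquotient of $\R W$ in the basis $\{\dot b_x\}$. In the basis $\{A_x\}$, the matrix of $w_0$ is $G^{-1}\Pi G$. This is a signed permutation matrix by (C) and (L). By \eqref{eq:bruhat}, the map $\Delta$ commutes with $\sigma$. Proposition \ref{prop:gen}(4) now gives $\Delta=1$.
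\end{proof}

\section{An Optimization Problem for the Kazhdan--Lusztig Basis}

\begin{optproblem}\label{prob}
Among the unitriangular bases of $\R W$ satisfying (M), (C) and (L), minimize
\[
f(A)=\sum_{s\in S}\ \sum_{\ell(y)\equiv\ell(x)\ (2)}\bigl(m_s(y,x)^2+m'_s(y,x)^2\bigr).
\]
Here coefficients that do not appear in (M) are taken to be zero.
\end{optproblem}

\begin{cor}\label{cor:opt}
If $W$ is classical or dihedral, then Problem \ref{prob} has a unique solution, given by $a_{y,x}=h_{y,x}(1)$. If $W$ is classical and not cuspidal, the same holds without the constraint \textup{(L)}.
\end{cor}

\begin{proof}
We have $f(A)\ge0$, with equality exactly when (P) holds. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
The coefficients $m_s(y,x)$ and $m'_s(y,x)$ are integer polynomials in the $a_{y,x}$. Once the arrows have been chosen, which can be done in finitely many ways, all four conditions are polynomial equations and inequalities over $\mathbb Q$. Thus Theorem \ref{thm:main} describes the family $(h_{y,x}(1))$ as the only point of an explicit semialgebraic set, and real quantifier elimination computes it from the group $W$ and its Bruhat order. We make no claim that this procedure is efficient.
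\end{rem}

\appendix
\section{Proof of Proposition \ref{prop:gen}}\label{app}

We use the following observation several times. If a central idempotent $\pi\in\cM$ is congruent modulo $v\cM$ to an element $h$ of an $\cO$-subalgebra, then $\pi$ lies in that subalgebra. Indeed, the iterates of $h\mapsto3h^2-2h^3$ converge to $\pi$, and $\cO$-submodules of $\cM$ are closed.

\subsection{Rank two}
Let $W=\langle s,t\rangle$, where $st$ has order $m\in\{3,4\}$. There is one simple module of dimension greater than one. It has the symmetric form
\[
e_s=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad e_t=\begin{pmatrix}p&\gamma\\\gamma&1-p\end{pmatrix},\qquad p=\frac{4\cos^2(\pi/m)}{u^2},\quad\gamma=\sqrt{p(1-p)}.
\]
Since $\gamma$ has valuation one, (2) holds. Modulo $v\cM$, the elements $e_se_t$ and $(1-e_s)(1-e_t)$ are the central idempotents of the trivial and sign modules. All other simple modules have $\omega=0$, so (1) follows. The same matrices show that in type $A_2$ the element $u[e_s,e_t]$ lies in $\cM$, and that it generates $\cM$ together with $e_s$ and $e_t$.

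\subsection{The orthogonal form}
From now on $W=W_n$ has rank at least $3$, so $n\ge3$. In type $D$ we adjoin an involution $\tau$ which interchanges $\delta_{s_0}$ and $\delta_{s_1}$ and commutes with the other generators. We put
\[
\tilde\cH=\cH\oplus\cH\tau,\qquad\tilde\cM=\cM\oplus\cM\tau,\qquad\tilde\Lambda=\Lambda\oplus\Lambda\tau.
\]
Then $\tilde\cH$ is a Hecke algebra of type $B_n$ with unequal parameters. The description of $\cM$ in Lemma \ref{lem:order} holds for $\tilde\cM$, with the same proof, if we require $\tau$ to be symmetric too. In types $A$ and $B$ the tildes have no effect.

The simple $\tilde\cH$-modules $E_\lambda$ are indexed by pairs of partitions $\lambda=(\lambda^+,\lambda^-)$ of total size $n$, where $\lambda^-=\emptyset$ in type $A$. A \emph{corner} is a removable box. Put $\eta=1$ in type $B$ and $\eta=0$ otherwise, and put $q=v^{-2}$. For a box $a$ in row $i$ and column $j$, define its \emph{height} $h(a)$ and a scalar $\zeta(a)$ by
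\[
h(a)=j-i+\eta,\quad\zeta(a)=q^{h(a)}\quad(a\in\lambda^+),\qquad\qquad h(a)=j-i,\quad\zeta(a)=-q^{h(a)}\quad(a\in\lambda^-).
\]
We use Hoefsmit's seminormal form \cite{Ho,Ram}, rescaled to be symmetric. The module $E_\lambda$ has a basis consisting of the standard tableaux $T$ of shape $\lambda$. The element $v^{-1}\delta_{s_0}$ in type $B$, or $\tau$ in type $D$, multiplies $T$ by the scalar $\zeta$ of the box containing $1$. Write $e_i=e_{s_i}$. If $i$ and $i+1$ lie in the boxes $a$ and $b$ of $T$, then
\[
e_iT=p\,T+\gamma\,s_iT,\qquad p=\frac{q\zeta(b)-\zeta(a)}{(q+1)(\zeta(b)-\zeta(a))},\quad\gamma=\sqrt{p(1-p)}.
\]
The square root is taken with positive leading coefficient, and $\gamma=0$ exactly when $s_iT$ is not standard. Let $\theta(x)$ equal $0$, $\frac12$ or $1$ according as $x<0$, $x=0$ or $x>0$. The formula gives
\begin{equation}\label{eq:val}
p\equiv\theta\bigl(h(b)-h(a)\bigr)\pmod v,\qquad
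\text{a non-zero $\gamma$ has valuation }\begin{cases}0,&h(a)=h(b),\\1,&h(a)\ne h(b).\end{cases}
\end{equation}

A subscript $n-1$ will refer to $W_{n-1}$. The restriction of $E_\lambda$ to $\tilde\cH_{n-1}$ is the sum of the $E_{\lambda-a}$ over the corners $a$ of $\lambda$, the summand being determined by the position of $n$. The algebra $\tilde\Lambda$ contains
\begin{equation}\label{eq:gens}
\tilde\cM_{n-1},\qquad e_{n-1},\qquad g=u[e_{n-2},e_{n-1}].
\end{equation}
Let $\bar E_\lambda$ be the real span of the tableaux, regarded as a module over $\tilde\cM/v\tilde\cM$. The image of $\tilde\Lambda$ in $\End(\bigoplus_\lambda\bar E_\lambda)$ is closed under transposition. So it is semisimple and equal to its double commutant. We now determine its commutant.

\subsection{Homomorphisms modulo $v$}
Call $\lambda$ \emph{exceptional} if one component is a single box $b$, the other is a rectangle with both sides at least $2$ from which the corner $a_0$ has been removed, and $h(b)=h(a_0)$. The last condition says that the two sides differ by $\eta$, and it fixes the orientation of the rectangle. So there are exactly two exceptional shapes if $W$ is cuspidal, one for each choice of the large component, and there are none otherwise. For exceptional $\lambda$, let $\lambda^\circ$ be the shape obtained by moving $b$ to $a_0$. Let $V_\lambda\subset\bar E_\lambda$ be spanned by the tableaux with $n$ in $b$, and $V'_\lambda$ by the remaining tableaux.

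\begin{lem}\label{lem:hom}
Let $f\colon\bar E_\lambda\to\bar E_{\lambda'}$ be a non-zero homomorphism of $\tilde\Lambda$-modules.
\begin{enumerate}
\item If $\lambda=\lambda'$, then either $f$ is a scalar, or $\lambda$ is exceptional and $f$ is a scalar on each of $V_\lambda$ and $V'_\lambda$.
\item If $\lambda\ne\lambda'$, then, after possibly exchanging them, $\lambda$ is exceptional and $\lambda'=\lambda^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $f$ commutes with $\tilde\cM_{n-1}$, it multiplies each tableau by a number $f(a)$ depending only on the corner $a$ that contains $n$. Suppose that $f(a)\ne f(b)$ for two corners $a,b$. Let $c$ be any corner of $\nu=\lambda-a-b$. Choose $T$ with $n-2,n-1,n$ in $c,a,b$ respectively, and put $T'=s_{n-1}T$. The $(T',T)$ entry of every element of $\tilde\Lambda$ must vanish modulo $v$. For $e_{n-1}$ this entry is $\gamma\neq0$, so $h(a)\ne h(b)$ and $u\gamma$ is a unit by \eqref{eq:val}. For $g$ it is congruent to
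\[
u\gamma\,\bigl(\theta(h(b)-h(c))-\theta(h(a)-h(c))\bigr).
\]
We conclude:
\begin{equation}\label{eq:between}
h(a)\ne h(b),\ \text{ and no corner of $\lambda-a-b$ has height weakly between $h(a)$ and $h(b)$.}
\end{equation}

The addable boxes and the corners of a partition interlace. So \eqref{eq:between} is impossible if $a$ and $b$ lie in the same component, and $f$ is constant on the corners of each component. Suppose that $f$ is not a scalar. Then both components are non-empty, and \eqref{eq:between} holds for every pair of corners from different components. All other corners of $\lambda$ are corners of $\lambda-a-b$. Hence the corners of $\lambda$ have distinct heights, and any two from different components are consecutive in the order of height. So either $\lambda$ has two corners, or it has three and the middle one is alone in its component.

Let $a,b$ be corners from different components with $h(a)>h(b)$. A box immediately to the left of $a$ has height $h(a)-1$. By \eqref{eq:between} it is not a corner of $\lambda-a-b$, so it has a box below it. Thus either $a$ lies in the first column, or its component has a corner in the column immediately to the left of $a$. Symmetrically, either $b$ lies in the first row, or its component has a corner in the row immediately above $b$.

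If $a$ and $b$ are the only corners, then their components are a column of $r$ boxes and a row of $n-r$ boxes. This gives $\eta-(r-1)\ge h(a)>h(b)\ge n-r-1$. So $n<2+\eta$, a contradiction.

Hence there are three corners, with $h(a)>h(b)>h(a')$. The only corner $b$ of its component lies in the first row and in the first column, so this component is a single box. In the other component, $a'$ lies in the column immediately to the left of $a$, and $a$ lies in the row immediately above $a'$. So that component is a rectangle with its corner $a_0$ removed, and $h(a)=h(a_0)+1$, $h(a')=h(a_0)-1$. This forces $h(b)=h(a_0)$, and $\lambda$ is exceptional.

(2) Two different shapes of size $n$ contain at most one common shape $\mu$ of size $n-1$. So $f$ is supported on the summand $\bar E_\mu$, and it maps this summand to the corresponding one by a non-zero scalar. The transpose $f^{\mathsf t}$ is also a homomorphism, and $f^{\mathsf t}f$ is a non-zero multiple of the projection onto $\bar E_\mu$. By (1), either $\lambda$ has a single corner, or $\lambda$ is exceptional and $\mu=\lambda-b$. The same holds for $\lambda'$. Since $|\mu|\ge2$, at most one shape with a single corner, and at most one exceptional shape, arises from $\mu$ in this way. This proves (2).
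\end{proof}

\subsection{Conclusion of the proof}
Suppose first that $W$ is not cuspidal. By Lemma \ref{lem:hom} and the double commutant theorem, $\tilde\Lambda$ maps onto $\tilde\cM/v\tilde\cM$. Nakayama's lemma gives $\tilde\Lambda=\tilde\cM$, and so $\Lambda=\cM$. All four statements follow. For the rest of the proof, $W$ is cuspidal.

\emph{Statement (3).} By the case just proved, if $K$ is connected of type $A$, then $\cM_K$ is generated by the orders of its connected subsets of size at most two. Hence the elements \eqref{eq:gens} generate $\tilde\Lambda$. Let $\lambda$ be exceptional, with corners $a,b,a'$ as above. We claim that $V_\lambda$ and $V'_\lambda$ are submodules.

Both are preserved by $\tilde\cM_{n-1}$. The pairs $(a,b)$ and $(a',b)$ satisfy \eqref{eq:between}. So the computation in Lemma \ref{lem:hom} shows that the entries of $e_{n-1}$ and $g$ between a tableau $T\in V_\lambda$ and $s_{n-1}T$ vanish modulo $v$. Every other non-zero entry of $g$ between $V_\lambda$ and $V'_\lambda$ has the form $\pm u\gamma\gamma'$, where $\gamma$ and $\gamma'$ involve the three boxes containing $n-2,n-1,n$. These boxes are $b$ and the last two boxes of the large component. Their heights are distinct, because a box of height $h(b)$ in the large component precedes both $a$ and $a'$. By \eqref{eq:val}, we have $u\gamma\gamma'\in v\cO$. This proves the claim, and it shows that $\Lambda\ne\cM$.

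\emph{Statement (1).} In types $B$ and $D$, the element $z_S$ is the sum of the Jucys--Murphy elements, and it acts on the $W$-module corresponding to $E_\lambda$ by $\sum_{a\in\lambda}(2h(a)-\eta)$; see \cite{Ram}. For exceptional $\lambda$, the shapes $\lambda$ and $\lambda^\circ$ have the same heights, so they give the same scalar. By Lemma \ref{lem:hom}, the reduction of $\pi_c$ lies in the double commutant, that is, in the image of $\tilde\Lambda$. By the observation at the start of the appendix, $\pi_c\in\tilde\Lambda\cap\cM=\Lambda$.

\emph{Statement (2).} Let $\varepsilon$ be the central idempotent of $\tilde\cM$ belonging to all shapes other than the two exceptional $\lambda$ and their partners $\lambda^\circ$. In type $D$ this set of shapes is stable under exchanging the components, so $\varepsilon\in\cM$. As in the proof of (1) we have $\varepsilon\in\tilde\Lambda$. Lemma \ref{lem:hom} and Nakayama's lemma then give $\varepsilon\tilde\Lambda=\varepsilon\tilde\cM$. Hence
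\begin{equation}\label{eq:eps}
\varepsilon\cM\subseteq\Lambda.
\end{equation}
The remaining simple $\cH$-modules are the $E_\lambda$ and $E_{\lambda^\circ}$ with $\lambda$ exceptional. In type $D$, exchanging the components does not change the restriction to $\cH$, so we keep only the $\lambda$ whose large component is $\lambda^+$. For each of these modules, the summands indexed by the corners are simple and pairwise non-isomorphic over $\cH_{n-1}$. In type $D$ this holds because the first component of each smaller shape is larger than the second. So the image of $\Lambda$ contains all block diagonal matrices over $\cO$. By \eqref{eq:val}, the element $e_{n-1}$ has an entry of valuation at most one in each off-diagonal block. This proves (2).

\emph{Statement (4).} Let $\lambda$ be exceptional, with the same convention in type $D$. By the description of the restriction to $\cH_{n-1}$, a $\Lambda$-endomorphism of $\bar E_\lambda$ is a function on the corners. The proof of Lemma \ref{lem:hom}(1) then shows that $V_\lambda$ and $V'_\lambda$ are absolutely simple $\Lambda$-modules, and the same is clear for $\bar E_{\lambda^\circ}$. By \eqref{eq:eps} and restriction to $\cM_{n-1}$, the only possible isomorphisms between two of the simple $\Lambda$-summands of $\bigoplus_E\bar E$ are those between $V_\lambda$ and $\bar E_{\lambda^\circ}$. Hence
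\[
\cM/v\cM=\bigoplus_E\bar E\otimes\bar E^*
\]
is a direct sum of absolutely simple $\Lambda$-bimodules. These are pairwise non-isomorphic, except possibly for the pairs $V_\lambda\otimes V_\lambda^*$ and $\bar E_{\lambda^\circ}\otimes\bar E_{\lambda^\circ}^*$.

The element $\delta_{w_0}$ in type $B$, or $\delta_{w_0}\tau^n$ in type $D$, is central in $\tilde\cH$ and specializes to the signed permutation $-1$. By \eqref{eq:twist}, it acts on $E_\mu$ by $(-1)^{|\mu^-|}v^{-\omega}$, where $\omega$ is the corresponding eigenvalue of $z_S$. In type $D$ the element $\tau$ acts trivially on $V_\lambda$ and on $\bar E_{\lambda^\circ}$. The second components of $\lambda$ and $\lambda^\circ$ differ in size by one. So in both types $\sigma$ acts on $V_\lambda$ and $\bar E_{\lambda^\circ}$ by opposite signs. A bimodule endomorphism commuting with $\sigma$ therefore acts by a scalar on each simple summand. If it is nilpotent, it is zero. \qed

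\end{document}
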